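\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\SN}{\mathbb S^{N-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\eps}{\varepsilon}

\title{Partial regularity for sphere-valued double phase minimizers\\
by a single comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the partial regularity theorem of De Filippis and
Mingione for sphere-valued minimizers of functionals with double phase growth.
A Lipschitz truncation of the minimizer serves as boundary datum for one
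autonomous, unconstrained problem, whose integrand is obtained by freezing the
original one from above. The resulting comparison estimate gives both the
$\eps$-regularity criterion and the H\"older continuity of the gradient. No
regularity theory for double phase problems is assumed, and the limiting case
$q=p+\alpha$ is included.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with maps into the unit sphere $\SN\subset\R^N$ that
minimize an integral
\begin{equation}\label{genF}
\mathcal F(w,\Omega):=\int_\Omega F(x,w,Dw)\,dx
\end{equation}
whose density is comparable to the double phase integrand
\begin{equation}\label{H}
H(x,z):=|z|^p+a(x)|z|^q,\qquad 0\le a(\cdot)\in C^{0,\alpha}(\Omega),
\quad \alpha\in(0,1].
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain and $n,N\ge2$. For the
$p$-Dirichlet energy, partial regularity of such maps goes back to Schoen \&
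Uhlenbeck \cite{SU} when $p=2$, and to Hardt \& Lin \cite{HL}, Luckhaus
\cite{Lu} and Fuchs \cite{Fu} in general. The integrand \eqref{H} was
introduced by Zhikov \cite{Z}. Its bounded scalar minimizers have H\"older
continuous gradient if $q\le p+\alpha$ \cite{BCM,CM}, and can be discontinuous
otherwise \cite{ELM}. De Filippis \& Mingione \cite[Theorem 1]{DM} treated the
constraint and the change of growth together. Our purpose is to prove their
theorem by a much shorter argument.

\subsection{Partial regularity}

The assumptions on the integrand are those of \cite{DM}. The function
$F\colon\Omega\times\R^N\times\R^{N\times n}\to\R$ is Carath\'eodory and has the
form $F(x,y,z)=\tilde F(x,y,|z|)$, where
$\tilde F(x,y,\cdot)\in C^1[0,\infty)\cap C^2(0,\infty)$ is non-decreasing.
Write $\partial$ for derivatives in $z$, and primes for derivatives of
$\tilde F$ in its last variable. For all values of the variables, with
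$z\neq0$, we require
\begin{equation}\label{assF}
\begin{cases}
\nu H(x,z)\le F(x,y,z)\le LH(x,z)\\
|\partial F(x,y,z)||z|+|\partial^2F(x,y,z)||z|^2\le LH(x,z)\\
\nu|z|^{-2}H(x,z)|\xi|^2\le\langle\partial^2F(x,y,z)\xi,\xi\rangle\\
|\partial F(x_1,y,z)-\partial F(x_2,y,z)||z|\\
\qquad\le L\omega(|x_1-x_2|)[H(x_1,z)+H(x_2,z)]+L|a(x_1)-a(x_2)||z|^q\\
|F(x,y_1,z)-F(x,y_2,z)|\le L\omega(|y_1-y_2|)H(x,z)
\end{cases}
\end{equation}
and
\begin{equation}\label{assF2}
|\tilde F''(x,y,t+s)-\tilde F''(x,y,t)|
\le\frac{LH(x,t)}{t^2}\Big(\frac{|s|}{t}\Big)^{\beta_1}
\qquad\text{for }2|s|<t.
\end{equation}
Here $0<\nu\le1\le L$, $\omega(t):=\min\{t^\beta,1\}$ and
$\beta,\beta_1\in(0,1]$. The five conditions in \eqref{assF} will be called
\eqref{assF}$_1$--\eqref{assF}$_5$. The exponents satisfy
\begin{equation}\label{pq}
1<p<q\le p+\alpha,\qquad q<N.
\end{equation}
We denote by $[a]$ the $C^{0,\alpha}$-seminorm of $a(\cdot)$ and, for a ball
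$B\subset\Omega$, we set
\[
H^-_B(t):=t^p+\big(\inf\nolimits_Ba\big)t^q,\qquad
\data:=(n,N,\nu,L,p,q,\alpha,[a]).
\]

\begin{definition}
A map $u\in W^{1,1}_{\loc}(\Omega,\SN)$ with
$H(\cdot,Du)\in L^1_{\loc}(\Omega)$ is called a local minimizer of
$\mathcal F$ if
$\mathcal F(u,\operatorname{supp}(u-v))\le\mathcal F(v,\operatorname{supp}(u-v))$
for every $v\in W^{1,1}_{\loc}(\Omega,\SN)$ with
$\operatorname{supp}(u-v)\Subset\Omega$.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{assF}--\eqref{pq}. There are positive numbers
$\delta_g\equiv\delta_g(\data)$, $\eps\equiv\eps(\data,\beta)$ and
$\beta_0\equiv\beta_0(\data,\beta,\beta_1)$ such that every local minimizer $u$
of $\mathcal F$ has the following properties.
\begin{itemize}
\item[\rm(a)] $H(\cdot,Du)\in L^{1+\delta_g}_{\loc}(\Omega)$.
\item[\rm(b)] $Du\in C^{0,\beta_0}_{\loc}(\Omega_u,\R^{N\times n})$ for an open
set $\Omega_u\subset\Omega$ with $|\Omega\setminus\Omega_u|=0$. If
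$p(1+\delta_g)>n$, then $\Omega_u=\Omega$.
\item[\rm(c)] A point $x_0$ lies in $\Omega_u$ if and only if there is a ball
$B_r(x_0)\Subset\Omega$, $r\le1$, with
\begin{equation}\label{small}
\fint_{B_r(x_0)}H(x,Du)\,dx<H^-_{B_r(x_0)}\Big(\frac\eps r\Big).
\end{equation}
\item[\rm(d)] The singular set is
\[
\Omega\setminus\Omega_u=\Big\{x_0\in\Omega\colon\limsup_{r\to0}\,
\Big[H^-_{B_r(x_0)}\Big(\frac1r\Big)\Big]^{-1}
\fint_{B_r(x_0)}H(x,Du)\,dx>0\Big\}.
\]
\end{itemize}
\end{theorem}

For $q<p+\alpha$ this is \cite[Theorem 1]{DM}. The case $q=p+\alpha$, which is
excluded there, needs no additional work here.

\subsection{Overview of the paper}

The proof in \cite{DM} has two stages and four auxiliary Dirichlet problems.
The first stage gives the H\"older continuity of $u$. It uses a frozen
constrained problem, its Euler--Lagrange system, higher integrability up to the
boundary, a harmonic approximation lemma, and a vectorial version of the
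regularity theory of \cite{BCM,CM}. The second stage treats $Du$ in
stereographic coordinates. It uses a further freezing, a second approximation
lemma, and an alternative between the $p$-phase and the $(p,q)$-phase. The
later paper \cite{DNP}, on more general targets, builds on the same
approximation method.

All of this is replaced here by Lemma \ref{comp}, whose proof has three
ingredients.
\begin{itemize}
\item We truncate $u$ to a Lipschitz map $w$ \emph{before} solving any
auxiliary problem. Then $w$ has small oscillation, and it has finite
$q$-energy even where $a(\cdot)$ vanishes.
\item We can therefore freeze $F$ \emph{from above}, adding a multiple of
$r^\alpha|z|^q$. The minimizer $h$ of the frozen integral with boundary datum
$w$ has finite double phase energy, and $h-w$ is uniformly small by the maximum
principle.
\item We test the minimality of $u$ with the normalization of $u+\theta(h-w)$.
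On the set where the truncation changes $u$, the error due to $Dh$ is of order
$\theta^p$, whereas the variation is of order $\theta$. A small fixed $\theta$
thus removes the need for higher integrability of $Dh$.
\end{itemize}

Several of the devices are borrowed. The truncation is that of Acerbi \& Fusco
\cite{AF}, and Lipschitz approximation followed by harmonic comparison is a
classical scheme for minimizing currents; see for instance \cite{SS}.
Truncation was brought into harmonic approximation by Diening, Stroffolini \&
Verde \cite{DSV12}. In the quantitative lemmas of \cite{BCM,DM} it is applied to
the difference between a map and its replacement. Closest to the present
approach is the approximation lemma for almost minimizers of H\"ast\"o \& Ok
\cite[Lemma 4.13]{HO2}, applied to unconstrained vectorial problems by Jeong \&
Ok \cite{JO}. It too relies on minimality instead of an equation. Modifying the
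frozen integrand for large gradients, so that the phases need not be separated,
is an idea of \cite{HO1}. There the growth is lowered, while here it is raised
by a small $q$-power, as in the usual regularization of $(p,q)$-growth problems
\cite{ELM}. Our contribution is the combination of the three ingredients above.

Section \ref{notation} contains notation. In Section \ref{basic} we prove
higher integrability, essentially as in \cite{DM}, and recall the
Uhlenbeck-type estimates of \cite{DSV09} for autonomous, unconstrained
integrals. These estimates, which \cite{DM} also needs, are the only regularity
theory that we quote. The other quoted results are classical facts of real
analysis. Lemma \ref{comp} is proved in Section \ref{comparison}, and Section
\ref{mainproof} concludes with a standard Morrey--Campanato iteration.

\section{Notation}\label{notation}

The letter $c$ stands for a constant $\ge1$ that may change from line to line
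and, unless stated otherwise, depends only on $\data$. Constants that also
depend on $\beta_1$ are written $\tilde c$. Matrices carry the Euclidean norm.
If $B=B_r(x_0)$, then $\tau B:=B_{\tau r}(x_0)$ and $(f)_B:=\fint_Bf\,dx$ is the
mean value of $f$. The centered Hardy--Littlewood maximal operator is denoted by
$\mathcal M$.

For a function of the form $K(t)=t^p+a_0t^q$ with $a_0\ge0$, we abbreviate
$K(z):=K(|z|)$. Every such function is convex and satisfies
\begin{equation}\label{scal}
\min\{s^p,s^q\}K(t)\le K(st)\le\max\{s^p,s^q\}K(t)\qquad\text{for }s,t\ge0.
\end{equation}
In particular, for $0<s\le1\le A$,
\begin{equation}\label{inv}
K(t)\le AsK(\lambda)\quad\Longrightarrow\quad t\le As^{1/q}\lambda.
\end{equation}
To a ball $B=B_r(x_0)\subset\Omega$ with $r\le1$ we attach the function
\[
K_B(t):=t^p+\big(a(x_0)+[a]r^\alpha\big)t^q.
\]
The assumption $q\le p+\alpha$ is used only through the inequality
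\begin{equation}\label{gap}
r^\alpha t^q\le(rt)^{q-p}\,t^p
\end{equation}
and its consequence
\begin{equation}\label{equiv}
H^-_B(t)\le H(x,t)\le K_B(t)\le\big(1+2[a](rt)^{q-p}\big)H^-_B(t)
\qquad\text{for }x\in B.
\end{equation}
From now on $u$ is a local minimizer as in Theorem \ref{main}.

\section{Basic material}\label{basic}

\subsection{A reverse H\"older inequality}

We use Gehring's lemma in the following form; see \cite[Theorem 6.6 and Remark
6.12]{G} and \cite{IN}. Let $0\le f\in L^1(2B)$ and $d\in(0,1)$, and suppose
that $\fint_{B'}f\,dx\le A(\fint_{2B'}f^d\,dx)^{1/d}$ for all balls with
$2B'\subset2B$. Then there is $\delta\equiv\delta(n,d,A)\in(0,1)$ such that
\begin{equation}\label{gehring}
\Big(\fint_Bf^{1+\delta}\,dx\Big)^{\frac1{1+\delta}}
\le c(n,d,A,s)\Big(\fint_{2B}f^s\,dx\Big)^{\frac1s}
\qquad\text{for every }s\in(0,1].
\end{equation}

\begin{lemma}\label{high}
There is $\delta_g\equiv\delta_g(\data)\in(0,1)$ such that, if $B=B_r(x_0)$,
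$r\le1/2$ and $2B\Subset\Omega$, then
\[
\Big(\fint_BH(x,Du)^{1+\delta_g}\,dx\Big)^{\frac1{1+\delta_g}}
\le cK_B\Big(\fint_{2B}|Du|\,dx\Big).
\]
\end{lemma}

\begin{proof}
Let $r\le t<s\le2r$ and $\bar u:=(u)_{2B}$. Take a Lipschitz function $\eta$
with $\chi_{B_t}\le\eta\le\chi_{B_s}$ and $|D\eta|\le1/(s-t)$, all balls being
centered at $x_0$, and put $U:=u-\eta(u-\bar u)$.

We bring $U$ back to the sphere by the averaging argument of Hardt,
Kinderlehrer \& Lin \cite{HKL}. For $b\in\R^N$ with $|b|<1/2$ and $y\ne b$, let
$P_b(y)$ be the point where the half-line from $b$ through $y$ meets $\SN$. Then
$P_b$ is the identity on $\SN$ and $|\nabla P_b(y)|\le c/|y-b|$. Since $p<q<N$,
the integrals of $|y-b|^{-p}$ and $|y-b|^{-q}$ over $\{|b|<1/2\}$ are bounded
uniformly in $y$. By Fubini's theorem we can therefore choose $b$ such that
$U\ne b$ a.e.\ and
\[
\int_{B_s}H\Big(x,\frac{DU}{|U-b|}\Big)\,dx\le c\int_{B_s}H(x,DU)\,dx.
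\]
The map $v:=P_b(U)$ is the a.e.\ limit, as $j\to\infty$, of
$\min\{1,j|U-b|\}P_b(U)$. These maps are Lipschitz functions of $U$, and their
gradients are bounded by $c|DU|/|U-b|$. Hence
$v\in W^{1,p}_{\loc}(\Omega,\SN)$ and $Dv$ obeys the same bound. Moreover $v=u$
outside $B_s$, and $DU=0$ in $B_t$. Minimality, \eqref{assF}$_1$ and
\eqref{scal} now give, for $\phi(t):=\int_{B_t}H(x,Du)\,dx$,
\[
\phi(t)\le c_*[\phi(s)-\phi(t)]+c_*\Big(\frac r{s-t}\Big)^qI,
\qquad I:=\int_{2B}H\Big(x,\frac{u-\bar u}r\Big)\,dx,
\]
with $c_*\equiv c_*(\data)$. Thus $\phi(t)\le\vartheta\phi(s)+(r/(s-t))^qI$,
where $\vartheta:=c_*/(c_*+1)$. Iterating along the radii $2r-\zeta^jr$, with
$\zeta:=\vartheta^{1/(2q)}$, we obtain the Caccioppoli inequality
$\phi(r)\le cI$.

Since $|u-\bar u|\le2$, by \eqref{equiv} we may replace $H(x,\cdot)$ by
$cH^-_{2B}$ in $I$. We apply the Sobolev--Poincar\'e inequality to each of the
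two powers in $H^-_{2B}$. With $d:=\max\{1/p,n/(n+1)\}<1$, this gives
\[
\fint_BH(x,Du)\,dx
\le c\Big(\fint_{2B}|Du|^{pd}\,dx\Big)^{\frac1d}
+c\inf_{2B}a\,\Big(\fint_{2B}|Du|^{qd}\,dx\Big)^{\frac1d}
\le c\Big(\fint_{2B}H(x,Du)^d\,dx\Big)^{\frac1d}.
\]
This holds for all balls as in the statement, so \eqref{gehring} applies to
$f=H(\cdot,Du)$; we use it with the exponent $1/q$ on the right. On $2B$ we have
$a\le2a_0$, where $a_0:=a(x_0)+[a]r^\alpha$. Setting
$\ell:=\fint_{2B}|Du|\,dx$, we conclude by Jensen's inequality:
\[
\Big(\fint_{2B}H(x,Du)^{1/q}\,dx\Big)^q
\le\big(\ell^{p/q}+(2a_0)^{1/q}\ell\big)^q\le cK_B(\ell).\qedhere
\]
\end{proof}

\subsection{Estimates for autonomous integrals}

Let $K(t)=t^p+a_0t^q$ with $a_0\ge0$. Let
$g\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfy, for some $A\ge1$,
\begin{gather}
A^{-1}K(t)\le g(t),\ tg'(t),\ t^2g''(t)\le AK(t)\qquad\text{for }t>0,
\label{g1}\\
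|g''(t+s)-g''(t)|\le Ag''(t)(|s|/t)^{\beta_1}\qquad\text{for }2|s|<t.
\label{g2}
\end{gather}
In this subsection $c$ depends only on $n,N,p,q,A$, while $\tilde c$ and the
exponents $\mu_0,\mu\in(0,1)$ also depend on $\beta_1$. None of them depends on
$a_0$. Set $G(z):=g(|z|)$ and $V(z):=\sqrt{g'(|z|)/|z|}\,z$, with $V(0):=0$. The
map $V$ is a bijection of $\R^{N\times n}$ and satisfies the algebraic
inequality \cite[Lemma 3]{DE}
\begin{equation}\label{V}
c^{-1}|V(z_1)-V(z_2)|^2\le\frac{K(M)}{M^2}|z_1-z_2|^2\le c|V(z_1)-V(z_2)|^2,
\qquad M:=|z_1|+|z_2|>0.
\end{equation}
The following extension of Uhlenbeck's theorem \cite{Uh} is due to Diening,
Stroffolini \& Verde. Its first estimate does not involve \eqref{g2}.

\begin{theorem}[{\cite[Lemma 5.8 and Theorem 6.4]{DSV09}}]\label{DSV}
Let $B$ be a ball and let $h\in W^{1,1}(B,\R^N)$, with $G(Dh)\in L^1(B)$,
minimize $\int_BG(Dh)\,dx$ among $\R^N$-valued maps with the same boundary
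values. Then
\[
\sup_{\frac12B}G(Dh)\le c\fint_BG(Dh)\,dx
\]
and, for every $\tau\in(0,1)$,
\[
\fint_{\tau B}|V(Dh)-(V(Dh))_{\tau B}|^2\,dx
\le\tilde c\,\tau^{\mu_0}\fint_B|V(Dh)-(V(Dh))_B|^2\,dx.
\]
\end{theorem}

We shall use this theorem, and the convexity of $G$, in an $L^1$ form.

\begin{lemma}\label{auto}
Let $w\colon B\to\R^N$ be Lipschitz, with $\fint_BK(Dw)\,dx\le AK(\lambda)$ for
some $\lambda>0$. The integral $\int_BG(Dh)\,dx$ has a unique minimizer
$h\in w+W^{1,p}_0(B,\R^N)$, and:
\begin{itemize}
\item[\rm(i)] a closed ball of $\R^N$ that contains the values of $w$ also
contains those of $h$;
\item[\rm(ii)] if $\fint_B[G(Dw)-G(Dh)]\,dx\le AsK(\lambda)$ with $s\in(0,1]$,
then $\fint_B|Dw-Dh|\,dx\le cs^{1/(2q)}\lambda$;
\item[\rm(iii)] for every $\tau\in(0,1/2]$,
\begin{equation}\label{href}
\sup_{\frac12B}|Dh|\le c\lambda,\qquad
\fint_{\tau B}|Dh-(Dh)_{\tau B}|\,dx\le\tilde c\,\tau^\mu\lambda.
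\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Existence and uniqueness follow from the direct method and strict convexity, and
minimality gives $\fint_BK(Dh)\,dx\le cK(\lambda)$. Composing $h$ with the
nearest point projection onto the ball in (i) preserves the boundary values and
does not increase $|Dh|$. So (i) follows from uniqueness.

By convexity and \eqref{V} we have
$K(z_1-z_2)\le K(M)|z_1-z_2|/M\le cK(M)^{1/2}|V(z_1)-V(z_2)|$. Let $f_1,f_2$ be
matrix fields on a ball $B'$ with
$\fint_{B'}[K(f_1)+K(f_2)]\,dx\le cK(\lambda)$. The inequalities of Jensen and
Cauchy--Schwarz, together with \eqref{inv}, show that for $0<s\le1\le C$
\begin{equation}\label{VL1}
\fint_{B'}|V(f_1)-V(f_2)|^2\,dx\le CsK(\lambda)
\quad\Longrightarrow\quad
\fint_{B'}|f_1-f_2|\,dx\le cCs^{1/(2q)}\lambda.
\end{equation}

To prove (ii), put $z(t):=(1-t)z_1+tz_2$ and $\xi:=z_2-z_1$. The eigenvalues of
$\partial^2G(z)$ are $g''(|z|)$ and $g'(|z|)/|z|$. Moreover,
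$M/4\le|z(t)|\le M$ on the quarter of the segment next to the longer of
$z_1,z_2$. Hence \eqref{g1} and \eqref{V} give
\begin{align*}
G(z_1)+G(z_2)-2G\Big(\frac{z_1+z_2}2\Big)
&=\int_0^1\min\{t,1-t\}\langle\partial^2G(z(t))\xi,\xi\rangle\,dt\\
&\ge c^{-1}|V(z_1)-V(z_2)|^2.
\end{align*}
Since $(w+h)/2$ is a competitor for $h$, it follows that
\[
\fint_B|V(Dw)-V(Dh)|^2\,dx\le c\fint_B[G(Dw)-G(Dh)]\,dx,
\]
and \eqref{VL1} yields (ii).

The first bound in \eqref{href} follows from Theorem \ref{DSV} and \eqref{inv}.
For the second, define $z_0$ by $V(z_0)=(V(Dh))_{\tau B}$. The first bound gives
$K(Dh)+K(z_0)\le cK(\lambda)$ on $\tau B$, and Theorem \ref{DSV} gives
$\fint_{\tau B}|V(Dh)-V(z_0)|^2\,dx\le\tilde c\,\tau^{\mu_0}K(\lambda)$. By
\eqref{VL1}, $\fint_{\tau B}|Dh-z_0|\,dx\le\tilde c\,\tau^\mu\lambda$ with
$\mu:=\mu_0/(2q)$. Replacing $z_0$ by $(Dh)_{\tau B}$ costs at most a factor
$2$.
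\end{proof}

\section{Comparison with an autonomous problem}\label{comparison}

We need only the simplest form of Lipschitz truncation \cite{AF}, in which no
boundary values are prescribed. For every ball $B\Subset\Omega$ and every
$\Lambda>0$ there is a $c_0\Lambda$-Lipschitz map $w\colon B\to\R^N$, with
$c_0\equiv c_0(n,N)\ge1$, such that
\begin{equation}\label{trunc}
w=u\ \text{ and }\ Dw=Du\qquad\text{a.e.\ in }
\{x\in B\colon\mathcal M(|Du|\chi_B)(x)\le\Lambda\}.
\end{equation}
Indeed, Poincar\'e's inequality on the convex sets $B\cap B_\varrho(x)$, summed
over dyadic radii, shows that $u$ is $c\Lambda$-Lipschitz on its Lebesgue points
in this set. One then extends each component.

\begin{lemma}[Comparison]\label{comp}
There are $\eps_0\equiv\eps_0(n,N)\in(0,1/2)$ and
$\kappa\equiv\kappa(\data,\beta)\in(0,1)$ with the following property. Let
$B=B_r(x_0)$ satisfy $2B\Subset\Omega$ and
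\[
r\lambda\le\eps_0,\qquad\text{where}\quad\lambda:=1+\fint_{2B}|Du|\,dx.
\]
Then there is $h\in W^{1,p}(B,\R^N)$ that satisfies \eqref{href}, with
$\mu\equiv\mu(\data,\beta_1)$, and
\begin{equation}\label{compest}
\fint_B|Du-Dh|\,dx\le c(r\lambda)^\kappa\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Take $\eps_0:=(4c_0)^{-2}$ and set
\[
K:=K_B,\qquad\sigma:=\sqrt{r\lambda},\qquad\Lambda:=\lambda/\sigma,\qquad
m:=\min\{\beta,q-p,\delta_g\}.
\]
Then $1\le\lambda\le\Lambda$ and $r\le r\Lambda=\sigma\le1/(4c_0)$. In
particular, by \eqref{equiv},
\begin{equation}\label{range}
K(t)\le cH^-_B(t)\qquad\text{for }0\le t\le c_0\Lambda.
\end{equation}

\emph{Step 1: Truncation.}
Let $w$ be as in \eqref{trunc}, and put $y_0:=w(x_0)$. Then
\begin{equation}\label{osc}
|Dw|\le c_0\Lambda\quad\text{and}\quad|w-y_0|\le c_0\sigma\qquad\text{in }B
\end{equation}
(we take $c_0$ large enough to bound the Euclidean norm of $Dw$ as well). Define
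\[
f:=H(\cdot,Du)\chi_B,\qquad
E:=\{x\in B\colon\mathcal Mf(x)>H^-_B(\Lambda)\}.
\]
Jensen's inequality gives $H^-_B(\mathcal M(|Du|\chi_B))\le\mathcal Mf$, so that
$w=u$ and $Dw=Du$ a.e.\ in $B\setminus E$. On $E$ we have
$K(\Lambda)\le c\mathcal Mf$ by \eqref{range}, and therefore
\[
H(x,Du)+K(Dw)\le c\mathcal Mf
\le cK(\Lambda)^{-\delta_g}(\mathcal Mf)^{1+\delta_g}\qquad\text{a.e.\ in }E.
\]
We integrate, and use the maximal theorem in $L^{1+\delta_g}$, Lemma \ref{high}
and the bound $K(\lambda)\le\sigma K(\Lambda)$:
\begin{equation}\label{bad}
\fint_B[H(x,Du)+K(Dw)]\chi_E\,dx
\le cK(\Lambda)^{-\delta_g}K(\lambda)^{1+\delta_g}\le c\sigma^mK(\lambda).
\end{equation}
This has two consequences:
\begin{equation}\label{w}
\fint_BK(Dw)\,dx\le cK(\lambda),\qquad
\fint_B|Du-Dw|\,dx\le c\sigma^{m/q}\lambda.
\end{equation}
For the first, note that $K(Dw)\le cH(x,Du)$ a.e.\ in $B\setminus E$ by
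\eqref{range}, and use Lemma \ref{high}. For the second, Jensen's inequality,
\eqref{bad} and \eqref{range} give
$H^-_B(\fint_B|Du-Dw|\,dx)\le c\sigma^mH^-_B(\lambda)$, and \eqref{inv} applies.

\medskip
\emph{Step 2: Freezing from above.}
Define
\[
G(z)=g(|z|):=F(x_0,y_0,z)+L[a]r^\alpha|z|^q.
\]
The eigenvalues of $\partial^2F(x_0,y_0,z)$ are $\tilde F''(x_0,y_0,|z|)$ and
$\tilde F'(x_0,y_0,|z|)/|z|$. Hence \eqref{assF}$_{1,2,3}$ and \eqref{assF2}
show that $g$ satisfies \eqref{g1} and \eqref{g2} with $K=K_B$ and
$A\equiv A(\data)$.

Let $x\in B$ and $|y-y_0|\le5c_0\sigma$. We integrate \eqref{assF}$_4$ along the
segment from $0$ to $z$, recalling that $F(\cdot,\cdot,0)=0$ and $r\le\sigma$,
and then use \eqref{assF}$_5$. The result is
\[
|F(x,y,z)-F(x_0,y_0,z)|\le c\sigma^\beta K(z)+L[a]r^\alpha|z|^q.
\]
For such $x$ and $y$ we deduce
\begin{align}
F(x,y,z)&\le(1+c\sigma^m)G(z)&&\text{for all }z,\label{up}\\
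G(z)&\le F(x,y,z)+c\sigma^mK(z)&&\text{for }|z|\le c_0\Lambda.\label{down}
\end{align}
In \eqref{down} we used \eqref{gap}, which gives
$r^\alpha|z|^q\le(c_0\sigma)^{q-p}|z|^p$ for $|z|\le c_0\Lambda$.

Let $h$ minimize $\int_BG(Dh)\,dx$ in $w+W^{1,p}_0(B,\R^N)$. By \eqref{osc},
\eqref{w} and Lemma \ref{auto}, the map $h$ satisfies \eqref{href} and
\begin{equation}\label{h}
|h-y_0|\le c_0\sigma,\qquad
\fint_BG(Dh)\,dx\le\fint_BG(Dw)\,dx\le cK(\lambda).
\end{equation}

\emph{Step 3: The competitor.}
Extend $h-w$ by zero outside $B$. For $\theta\in(0,1]$, to be fixed below, set
\[
U:=u+\theta(h-w),\qquad v:=U/|U|.
\]
By \eqref{osc} and \eqref{h}, $|U-u|\le2c_0\sigma\le1/2$. Hence
$v\in W^{1,p}_{\loc}(\Omega,\SN)$, $v=u$ outside $B$, and
\begin{equation}\label{v}
|v-u|\le4c_0\sigma,\qquad
|Dv|\le\frac{|DU|}{|U|}\le(1+4c_0\sigma)|DU|\le2|DU|.
\end{equation}

Almost everywhere in $B\setminus E$ we have $u=w$ and $Du=Dw$. There,
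$|v-y_0|\le5c_0\sigma$ and $DU=(1-\theta)Dw+\theta Dh$. Since
$0\le tg'(t)\le cg(t)$, \eqref{v} implies $G(Dv)\le(1+c\sigma)G(DU)$. So
\eqref{up} and the convexity of $G$ give
\begin{equation}\label{good}
F(x,v,Dv)\le(1+c\sigma^m)\big[(1-\theta)G(Dw)+\theta G(Dh)\big]
\qquad\text{a.e.\ in }B\setminus E.
\end{equation}
On $E$ we use only the bounds $F(x,y,z)\le LK(z)$ and
$|Dv|\le2(|Du|+|Dw|+\theta|Dh|)$, together with \eqref{assF}$_1$. More
precisely, by \eqref{assF}$_1$ and \eqref{scal},
\[
F(x,v,Dv)\le c\big[H(x,Du)+H(x,Dw)+\theta^pH(x,Dh)\big],
\]
and since $H(x,\cdot)\le K\le cG$,
\begin{equation}\label{onE}
F(x,v,Dv)\le c_1\big[H(x,Du)+K(Dw)\big]+c_1\theta^pG(Dh)
\qquad\text{a.e.\ in }E.
\end{equation}
The constant $c_1\equiv c_1(\data)\ge1$ does not depend on $\theta$. We choose
$\theta:=c_1^{-1/(p-1)}$, so that the last term equals $\theta G(Dh)$.
Integrating \eqref{good} and \eqref{onE}, and using \eqref{bad} and \eqref{h},
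we find
\begin{equation}\label{upper}
\fint_BF(x,v,Dv)\,dx
\le\fint_B\big[(1-\theta)G(Dw)+\theta G(Dh)\big]\,dx+c\sigma^mK(\lambda).
\end{equation}

\emph{Step 4: Conclusion.}
We apply \eqref{down} on $B\setminus E$ with $y=u=w$ and $z=Du=Dw$, and we use
\eqref{bad} on $E$. In view of \eqref{w},
\begin{equation}\label{lower}
\fint_BG(Dw)\,dx\le\fint_BF(x,u,Du)\,dx+c\sigma^mK(\lambda).
\end{equation}
Since $\mathcal F(u,B)\le\mathcal F(v,B)$, inequalities \eqref{upper} and
\eqref{lower} give
\[
\theta\fint_B[G(Dw)-G(Dh)]\,dx\le c\sigma^mK(\lambda).
\]
As $\theta$ depends only on $\data$, Lemma \ref{auto}(ii) yields
$\fint_B|Dw-Dh|\,dx\le c\sigma^{m/(2q)}\lambda$. Together with \eqref{w}, this is
\eqref{compest} with $\kappa:=m/(4q)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

Assertion (a) is contained in Lemma \ref{high}. For $B_r(x)\Subset\Omega$ put
\[
\lambda(x,r):=1+\fint_{B_r(x)}|Du|\,dy,\qquad e(x,r):=r\lambda(x,r).
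\]
Suppose that $e(x,r)\le\eps_0$, and apply Lemma \ref{comp} with $2B=B_r(x)$. By
\eqref{href}, \eqref{compest} and the triangle inequality, for every
$\tau\in(0,1/4]$,
\begin{align}
\lambda(x,\tau r)&\le c_2\big[1+\tau^{-n}e(x,r)^\kappa\big]\lambda(x,r),
\label{dec1}\\
\fint_{B_{\tau r}(x)}|Du-(Du)_{B_{\tau r}(x)}|\,dy
&\le\tilde c\,\big[\tau^\mu+\tau^{-n}e(x,r)^\kappa\big]\lambda(x,r),
\label{dec2}
\end{align}
where $c_2\equiv c_2(\data)\ge1$.

\medskip\noindent
\emph{Step 1: A Morrey type estimate.}
Given $\gamma\in(0,1/2]$, let $\tau:=(2c_2)^{-1/\gamma}\le1/4$ and
$\eps_\gamma:=\min\{\eps_0,\tau^{n/\kappa}\}$. The number $\eps_\gamma$ depends
only on $\data$, $\beta$ and $\gamma$. If $e(x,R)<\eps_\gamma$, then
\eqref{dec1} gives $\lambda(x,\tau R)\le\tau^{-\gamma}\lambda(x,R)$. In
particular $e(x,\tau R)<\eps_\gamma$, and by induction
$\lambda(x,\tau^jR)\le\tau^{-j\gamma}\lambda(x,R)$ for all $j\ge0$. For
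$\tau^{j+1}R<r\le\tau^jR$ we have $\lambda(x,r)\le\tau^{-n}\lambda(x,\tau^jR)$.
Therefore
\begin{equation}\label{morrey}
e(x,R)<\eps_\gamma\quad\Longrightarrow\quad
\lambda(x,r)\le c(\data,\gamma)\Big(\frac Rr\Big)^\gamma\lambda(x,R)
\quad\text{for }0<r\le R.
\end{equation}

\noindent
\emph{Step 2: H\"older continuity of the gradient.}
Set
\[
k:=\frac\kappa{2(n+\mu)},\qquad\gamma:=\frac{k\mu}2<\frac12,\qquad
\beta_0:=\frac\gamma{1+k}.
\]
We claim that if $e(x_0,R_0)<\eps_{1/2}$ for some ball
$B_{R_0}(x_0)\Subset\Omega$, then $Du$ is of class $C^{0,\beta_0}$ near $x_0$.

By \eqref{morrey} with exponent $1/2$, we have $e(x_0,R)\to0$ as $R\to0$. Fix
$R\le R_0$ with $e(x_0,R)<\eps_\gamma$. By continuity, $e(x,R)<\eps_\gamma$ for
all $x$ in a ball $B'$ centered at $x_0$. Now \eqref{morrey} gives
\[
\lambda(x,r)\le Cr^{-\gamma},\qquad e(x,r)\le Cr^{1/2}
\qquad\text{for }x\in B',\ 0<r\le R,
\]
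where $C$ denotes constants independent of $x$ and $r$. For all small $r$,
uniformly in $x\in B'$, we may thus use \eqref{dec2} with $\tau=r^k$. Put
$\varrho:=r^{1+k}$. Since $\kappa/2-nk=k\mu=2\gamma$, we obtain
\[
\fint_{B_\varrho(x)}|Du-(Du)_{B_\varrho(x)}|\,dy
\le C\big(r^{k\mu}+r^{\kappa/2-nk}\big)r^{-\gamma}
\le Cr^\gamma=C\varrho^{\beta_0}.
\]
The claim follows from Campanato's characterization of H\"older continuity
\cite[Theorem 2.9]{G}.

\medskip\noindent
\emph{Step 3: The regular set.}
Let $\Omega_u$ be the open set of points near which $Du$ is of class
$C^{0,\beta_0}$. Put $s:=\eps_{1/2}/2$ and $\eps:=s^n$, so that $\eps$ depends
only on $\data$ and $\beta$. For $x_0\in\Omega$, with all balls centered at
$x_0$, the following are equivalent:
\begin{itemize}
\item[(1)] $x_0\in\Omega_u$;
\item[(2)] $[H^-_{B_r}(1/r)]^{-1}\fint_{B_r}H(x,Du)\,dx\to0$ as $r\to0$;
\item[(3)] \eqref{small} holds for some $B_r\Subset\Omega$ with $r\le1$;
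\item[(4)] $r\fint_{B_r}|Du|\,dx<\eps$ for some $B_r\Subset\Omega$ with $r\le1$.
\end{itemize}
Indeed, (1) implies (2) because $H(\cdot,Du)$ is bounded near $x_0$ and
$H^-_{B_r}(1/r)\ge r^{-p}$. Next, (2) implies (3) because
$H^-_{B_r}(\eps/r)\ge\eps^qH^-_{B_r}(1/r)$. Jensen's inequality for $H^-_{B_r}$
shows that (3) implies (4). Finally, (4) gives
\[
e(x_0,sr)\le s+s^{1-n}\,r\fint_{B_r}|Du|\,dx<2s=\eps_{1/2},
\]
so (1) holds by Step 2. This proves (c) and (d).

Condition (4) holds at every Lebesgue point of $Du$, whence
$|\Omega\setminus\Omega_u|=0$. If $p_1:=p(1+\delta_g)>n$, then by (a) and
H\"older's inequality
\[
r\fint_{B_r}|Du|\,dx\le cr^{1-n/p_1}\|Du\|_{L^{p_1}(B_r)}\to0
\qquad\text{as }r\to0.
\]
Thus (4) holds at every point and $\Omega_u=\Omega$. This proves (b) and
completes the proof.\qed

\begin{remark}
Assumption \eqref{assF2} was used only to obtain the second estimate of Theorem
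\ref{DSV}. A recent preprint of Ok \cite[Theorem 1.1]{Ok} establishes that
estimate without \eqref{g2}. If it is quoted in place of \cite{DSV09}, the proof
above gives Theorem \ref{main} without \eqref{assF2}, with
$\beta_0\equiv\beta_0(\data,\beta)$.
\end{remark}

\end{document}
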